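\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Risk}{\mathrm{Risk}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\step}[1]{\paragraph{#1$^0$.}}

\title{Nearly Minimax Hypothesis Testing\\ via Piecewise Affine Detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
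\begin{document}
\maketitle

\begin{abstract}
Juditsky and Nemirovski used Convex Programming to build tests, with computable risk bounds, for \emph{regular} families of distributions. These are families defined by convex upper bounds on the log-moment-generating function. Their tests rely on affine detectors and carry no general guarantee of near-optimality.

We show that efficient computation and near-optimality can be had together. For every fixed $\gamma>0$ we compute a test, and a bound on its risk not exceeding $2R^{1-\gamma}+\tau$, in time polynomial in the dimension, the sample size $K$ and $\ln(1/\tau)$. Here $\tau$ is the accuracy with which the data are accessed, and $R$ is the minimax risk for the \emph{same} sample size and for the families enlarged within this accuracy. The running time grows with $K$ as $K^{O(1/\sqrt\gamma)}$. We prove that in the black-box model $K^{\Omega(1/\sqrt{\gamma})}$ steps are necessary to compute such a bound. In particular, the loss $\gamma$ in the exponent cannot be removed in polynomial time.
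\end{abstract}

\section{Introduction}
The subject of this paper is the following result of Juditsky and Nemirovski \cite[Propositions 3.1 and 3.2]{JN}:
\begin{quote}
Let $\cH\subset\bR^d$ be a closed convex symmetric set. For $\chi=1,2$, let $F_\chi$ be a convex function on $\cH$, and let $\cP_\chi$ consist of all distributions $P$ with $\ln\bE_P\,\e^{h^T\omega}\le F_\chi(h)$ for $h\in\cH$. Hypothesis $H_\chi$ states that each of the observations $\omega_1,\dots,\omega_K$ has, given the past, a distribution from $\cP_\chi$. A minimizer $h_*$ of $F_1(-h)+F_2(h)$ yields an affine \emph{detector} $\phi$ such that the test based on the sign of $\sum_t\phi(\omega_t)$ has risk at most $\epsilon_\star^K$, where
\[
\epsilon_\star=\exp\{\tfrac12[F_1(-h_*)+F_2(h_*)]\}.
\]
\end{quote}
For convex hypotheses in the Gaussian, Poisson and Discrete observation schemes of \cite{GJN}, this construction has two merits:
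\begin{itemize}
\item[A)] the test and a bound on its risk are computed efficiently;
\item[B)] the test is provably near-optimal.
\end{itemize}
In the general setting, \cite{JN} retains A) and gives up B). The loss is real: already for two univariate sub-Gaussian families, affine detectors can need nearly the square of the optimal number of observations (section \ref{sec:ill}).

We recover B) without giving up A). Apart from boundedness of the data and a tolerance which accounts for finite accuracy, no restrictions are imposed. The results are as follows.
\begin{enumerate}
\item For every fixed $\gamma>0$, a test with certified risk at most $(1+\sqrt{1-R^\gamma})R^{1-\gamma}$ can be built in polynomial time, $R$ being the minimax risk (Proposition \ref{prop:main}). No extra observations are used, and the bound tends to $R$ as $\gamma\to0$.
\item The degree of the polynomial in $K$ is $O(1/\sqrt\gamma)$, and this order is the best possible for black-box algorithms (Proposition \ref{prop:lower}).
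\end{enumerate}

That good tests for two convex families \emph{exist} has been known since the work of Le Cam \cite{LeCam} and Birg\'e \cite{Birge}. Error exponents against an adaptive adversary on a finite alphabet were found in \cite{BHLP}, and finite-sample bounds based on R\'enyi projections are given in \cite{VE}. For our families, these approaches require optimization over distributions on $\bR^d$ under infinitely many constraints. The numerical schemes of \cite{MSVZ,Gul}, designed for finitely many moment constraints, discretize the observation space, which in general is exponentially expensive in $d$. Nonlinear detectors for particular models appear in \cite{JN,Euclid,book}. In distributionally robust optimization, bounds on the moment-generating function are handled in \cite{CSX} by greedy generation of constraints. We know of no earlier polynomial-time near-optimal test for general regular families.

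Several of our tools are borrowed. Splitting a likelihood ratio between neighbouring grid points is the ``upgrading'' of \cite{TV}; see also \cite{FLL} for quantization of likelihood ratios. The net in Lemma \ref{lem:net} follows Lorentz \cite{Lorentz}. Describing a discrete distribution by masses and mass-weighted locations is common in robust optimization \cite{KSW}, and recovering dual solutions from the Ellipsoid method is a technique of \cite{GLS,NOR}. The main new ingredient is a way to avoid checking the constraints for all $h$. We check them approximately, and then \emph{repair} the distributions by a random averaging which reveals little about the true hypothesis.

Section \ref{sec:setup} describes the problem and the model of computation. Section \ref{sec:test} contains the main result and the construction of the test, and section \ref{sec:lower} the lower complexity bound. The longer proofs are in the appendix.

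\section{Setup}\label{sec:setup}
Throughout, $\|\cdot\|$ is the Euclidean norm, $e_j$ are the standard basis vectors, and $C$ denotes positive absolute constants. We write $\Lambda_P(h)=\ln\bE_{\omega\sim P}\,\e^{h^T\omega}$, $\KL$ for the Kullback--Leibler divergence, and $\Aff(P,Q)=\int\sqrt{dP\,dQ}$ for the Hellinger affinity. We use Le Cam's inequality
\begin{equation}\label{eq:lecam}
\textstyle\int\min(dP,dQ)\ge1-\sqrt{1-\Aff^2(P,Q)}.
\end{equation}

\subsection{Regular families and repeated observations}
\emph{Regular data}, in the terminology of \cite{JN}, consist of a closed convex set $\cH=-\cH\subset\bR^d$, a closed convex parameter set $\cM$, and a continuous function $\Phi(h;\mu)$ on $\cH\times\cM$, convex in $h$ and concave in $\mu$. We are given two such triples $(\cH,\cM_\chi,\Phi_\chi)$, $\chi=1,2$, with compact $\cM_\chi$. For $s\ge0$ put
\begin{gather*}
F_\chi(h)=\max_{\mu\in\cM_\chi}\Phi_\chi(h;\mu),\qquad F^s_\chi(h)=F_\chi(h)+s(1+\|h\|),\\
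\cP^s_\chi=\{P:\ \Lambda_P(h)\le F_\chi^s(h)\ \ \forall h\in\cH\}.
\end{gather*}
Then $\cP_\chi:=\cP^0_\chi$ is the regular family $\mathcal R[\cH,\cM_\chi,\Phi_\chi]$ of \cite{JN}.

The observation model is also that of \cite{JN}. Observation $\omega_t$ is a function of hidden random \emph{driving factors} $\zeta_1,\dots,\zeta_t$. Hypothesis $H_\chi^s$ states that the conditional distribution of $\omega_t$ given $\zeta_1,\dots,\zeta_{t-1}$ always belongs to $\cP_\chi^s$, and $H_\chi:=H_\chi^0$.

Tests may use randomization independent of the driving factors. The \emph{risk} of a test is the supremum of the probabilities of rejecting the true hypothesis. We denote by $\Risk_K(s)\le1/2$ the infimum of the risks of all $K$-observation tests of $H_1^s$ against $H_2^s$.

\subsection{Access to the data}\label{sec:oracle}
\begin{quote}
{\bf Assumption I:} {\sl The families $\cP_1,\cP_2$ are nonempty. For all $j$ and $\chi$ we have $\pm e_j\in\cH$ and $F_\chi(\pm e_j)\le L$, where $L\ge1$ is known.}
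\end{quote}
The second requirement is a normalization. It is met after projecting the observations onto the linear span of $\cH$, which does not change the minimax risk, and rescaling.

We use the data only through an \emph{oracle} with tolerance $\tau$. Given $\chi$, $x\in\bR^d$ and $c\in\bR$, the oracle either
\begin{itemize}
\item[(a)] returns $h\in\cH$ with $h^Tx-F^\tau_\chi(h)\ge c$, or
\item[(b)] correctly reports that $h^Tx-F_\chi^{2\tau}(h)\le c$ for all $h\in\cH$.
\end{itemize}
To answer, it suffices to solve within accuracy $\tau$ the convex-concave problem
\[
\sup_{h\in\cH}\min_{\mu\in\cM_\chi}\left[h^Tx-\Phi_\chi(h;\mu)-\tau(1+\|h\|)\right],
\]
which is of the same kind as the problem defining an affine detector. The \emph{cost} of a computation is the number of oracle calls and operations on reals (arithmetic, comparisons, $\exp$, $\ln$).

\section{Piecewise affine detectors and hypothesis testing}\label{sec:test}
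\subsection{Main result}
Given a positive integer $K$, $\gamma\in(0,1)$ and $\tau\in(0,1/2]$, let
\[
\cC=K^{C/\sqrt\gamma}\,\left[\ln(3K/\tau)\right]^{C\gamma^{-1}\ln(2/\gamma)}.
\]
\begin{proposition}\label{prop:main}
Under Assumption I, a deterministic algorithm of cost at most $(dL)^C\cC$ builds a $K$-observation test of $H_1$ against $H_2$ and an upper bound $\widehat\epsilon$ on its risk such that
\begin{equation}\label{eq:main}
\widehat\epsilon\le\left(1+\sqrt{1-R^\gamma}\right)R^{1-\gamma}+\tau,\qquad R=\Risk_K(3\tau).
\end{equation}
\end{proposition}
The test is randomized. It can be made deterministic, at most doubling the risk, by comparing its acceptance probability with $1/2$.

Some enlargement of the families in (\ref{eq:main}) is unavoidable. Consider the oracle which returns an $h$ with $h^Tx-F_\chi^{3\tau/2}(h)\ge c$ if there is one, and answers (b) otherwise. It is legitimate both for the data $F_\chi$ and for the data $F_\chi^{\tau/2}$. So its answers cannot certify a risk below $\Risk_K(\tau/2)$.

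The next statement shows that the effect of the enlargement vanishes as $\tau\to0$. It also compares our test with the best test for i.i.d.\ observations. Item (ii) is essentially the classical result of \cite{LeCam,Birge}.
\begin{proposition}\label{prop:iid}
Under Assumption I,
\par{\rm(i)} $\Risk_K(s)\to\Risk_K(0)$ as $s\to+0$;
\par{\rm(ii)} $\Risk_K(s)\le\rho^K$, where $\rho=\sup\{\Aff(P,Q):P\in\cP_1^s,\,Q\in\cP_2^s\}$.
\end{proposition}
For the proof, see Appendix \ref{app:iid}. Suppose that some test distinguishes $\cP_1^{3\tau}$ from $\cP_2^{3\tau}$ with risk $\delta<1/2$ using $K_0$ i.i.d.\ observations. Then $\rho^{2K_0}\le4\delta(1-\delta)$ by (\ref{eq:lecam}), and therefore
\[
\widehat\epsilon\le2\left[2\sqrt{\delta(1-\delta)}\right]^{(1-\gamma)K/K_0}+\tau .
\]
Up to the factors $2$ and $1-\gamma$ and the tolerance, this is the near-optimality guarantee of \cite{GJN}, now for general regular families.

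\subsection{Illustration: sub-Gaussian case}\label{sec:ill}
Let $\cH=\bR$, $F_1(h)=\Delta h+h^2/2$ and $F_2(h)=\Delta h^2/2$, where $\Delta\in(0,1/2)$. The two families contain $\cN(\Delta,1)$ and $\cN(0,\Delta)$, respectively. Hence every test which compares $\sum_t\omega_t$ with a threshold has risk at least $\mathrm{Prob}\{\cN(0,1)>\Delta\sqrt K\}$. To reach risk $0.1$, any affine detector needs $K\ge\Delta^{-2}$.

Now let $p,q$ be densities of $P\in\cP_1$ and $Q\in\cP_2$, and put $D^2=\int(\sqrt p-\sqrt q)^2=2-2\Aff(P,Q)$. The means of $P$ and $Q$ are $\Delta$ and $0$, and $\bE_Q\,\omega^2\le\Delta$. Since $p-q=2\sqrt q(\sqrt p-\sqrt q)+(\sqrt p-\sqrt q)^2$, for every $T>0$ we have
\[
\Delta=\int\omega(p-q)\le2\sqrt\Delta\,D+TD^2+\int_{|\omega|>T}|\omega|(p+q).
\]
For $T=C\sqrt{\ln(1/\Delta)}$ the last term is at most $\Delta/2$, so that $D^2\ge\min\{\Delta/64,\Delta/(4T)\}$. By Propositions \ref{prop:main} and \ref{prop:iid}, our test with $\gamma=1/2$ and small $\tau$ reaches risk $0.1$ with $K\le C\Delta^{-1}\sqrt{\ln(1/\Delta)}$.

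\subsection{Building blocks}
Put $\nu=\tau/(3K)$. An \emph{experiment} is a finite collection $\cE=\{(p_i,q_i,x_i)\}$, where $p,q$ are probability vectors with $p_i+q_i>0$, and $x_i\in\bR^d$. We think of the \emph{label} $i$ as drawn from $p$ under the first hypothesis and from $q$ under the second. Let
\[
m_i=\sqrt{p_iq_i},\qquad\lambda_i=\tfrac12\ln(p_i/q_i)\in[-\infty,\infty].
\]
A label is \emph{ordinary} if $|\lambda_i|\le\ln(1/\nu)$.

We call $\cE$ \emph{admissible} if there exist a finitely-valued random variable $\xi$, with conditional distributions $p(\cdot|i)$ and $q(\cdot|i)$ under the two hypotheses, and a function $\omega(\xi)\in\bR^d$, such that
\begin{itemize}
\item under the $\chi$-th hypothesis the distribution of $\omega(\xi)$ belongs to $\cP_\chi^{3\tau}$, $\chi=1,2$;
\item the affinities $\rho_i=\Aff(p(\cdot|i),q(\cdot|i))$ satisfy
\begin{equation}\label{eq:adm}
\sum_{i\ \rm ordinary}m_i\rho_i^{-4/\gamma}\le\e^{1/(2K)}.
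\end{equation}
\end{itemize}
In words, nature can produce a legitimate observation while revealing little more than the label. Admissible experiments therefore give lower bounds on the risk.

\begin{lemma}\label{lem:adv}
Let labels $i_1,\dots,i_K$ be drawn successively, each from an admissible experiment determined by the preceding labels. Let $p(z),q(z)$ be the probabilities of $z=(i_1,\dots,i_K)$ under the two hypotheses. For $a,b\ge0$ with $a+b=1$, let $V$ be the sum of $\min\{ap(z),bq(z)\}$ over all $z$ consisting of ordinary labels. Then
\[
\Risk_K(3\tau)\ge V\left(1-\sqrt{1-V^{\gamma/2}}\right).
\]
\end{lemma}

The next lemma is the core of the construction.
\begin{lemma}\label{lem:screen}
Given an experiment with $N$ labels, a \emph{screening procedure} of cost at most $(dN)^C\cC$ either correctly declares it admissible, or returns $h\in\cH$ and indicates a true inequality among
\begin{equation}\label{eq:viol}
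\ln\sum_ip_i\e^{h^Tx_i}\ge F_1^\tau(h),\qquad\ln\sum_iq_i\e^{h^Tx_i}\ge F_2^\tau(h).
\end{equation}
\end{lemma}

An \emph{$n$-list} $\cA$ is a finite collection of $n$-observation tests. Each test comes with \emph{error bounds} $(\epsilon_1,\epsilon_2)$, where $\epsilon_\chi$ bounds the probability of rejecting $H_\chi$ when it is true. We require that the two constant tests, with bounds $(0,1)$ and $(1,0)$, be present. For $a,b\ge0$ put
\[
W_\cA(a,b)=\min_{(\epsilon_1,\epsilon_2)\in\cA}[a\epsilon_1+b\epsilon_2].
\]
This function is concave, monotone and homogeneous, and $0\le W_\cA(a,b)\le\min\{a,b\}$.

\begin{lemma}\label{lem:step}
Given an $n$-list $\cA$ and $a,b\in(0,1]$, one can find an $(n+1)$-observation test with error bounds $(\epsilon_1,\epsilon_2)$, and an admissible experiment, such that
\[
a\epsilon_1+b\epsilon_2\le\sum_iW_\cA(ap_i,bq_i)+\nu .
\]
This takes at most $(|\cA|\,dL\ln(1/\nu))^C$ operations and screenings of experiments with at most $|\cA|+1$ labels.
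\end{lemma}
The new test evaluates two convex piecewise affine functions at the first observation. Their values determine a random choice of a test from $\cA$, which is applied to the remaining observations. The three lemmas are proved in Appendices \ref{app:adv}--\ref{app:step}.

\subsection{The test and proof of Proposition \ref{prop:main}}
Let $\delta=\gamma/(4K)$. Let $\Pi$ consist of the pairs $(1,\e^{-j\delta})$ and $(\e^{-j\delta},1)$ with integers $0\le j\le\delta^{-1}\ln(1/\nu)$. We proceed as follows.
\begin{itemize}
\item The list $\cA_0$ consists of the two constant tests.
\item The list $\cA_{n+1}$ consists of the two constant tests and the tests obtained by applying Lemma \ref{lem:step} to $\cA_n$ and each $(a,b)\in\Pi$.
\item We output the mixture of tests from $\cA_K$ which minimizes the larger of the two averaged error bounds. This minimum is $\widehat\epsilon$.
\end{itemize}
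The cost bound follows from Lemmas \ref{lem:screen} and \ref{lem:step}. Write $W_n=W_{\cA_n}$. By the minimax theorem,
\[
\widehat\epsilon=\max\{W_K(a,b):\ a,b\ge0,\ a+b=1\}.
\]

We claim that for all $n<K$ and $a,b\ge0$ there is an admissible experiment $\cE_n(a,b)$ with
\begin{equation}\label{eq:rec}
W_{n+1}(a,b)\le\e^\delta\Big[\sum_{i\ \rm ordinary}W_n(ap_i,bq_i)+2\nu(a+b)\Big].
\end{equation}
By homogeneity we may assume $\max\{a,b\}=1$. If $\min\{a,b\}<\nu$, any admissible experiment will do, and Lemma \ref{lem:step} shows that one exists. Otherwise some $(a',b')\in\Pi$ satisfies $(a,b)\le(a',b')\le\e^\delta(a,b)$. The experiment found for $(a',b')$ gives
\[
W_{n+1}(a,b)\le\e^\delta\sum_iW_n(ap_i,bq_i)+\nu .
\]
A non-ordinary label contributes at most $\min\{ap_i,bq_i\}\le\nu(aq_i+bp_i)$ to the sum, and (\ref{eq:rec}) follows.

Now fix $a,b\ge0$ with $a+b=1$. After labels $z=(i_1,\dots,i_t)$, draw the next label from $\cE_{K-t-1}(ap(z),bq(z))$. Iterating (\ref{eq:rec}), with $V$ as in Lemma \ref{lem:adv}, we get
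\[
W_K(a,b)\le\e^{\gamma/4}(V+2K\nu)\le\e^{\gamma/4}V+\tau .
\]
If $R=0$, Lemma \ref{lem:adv} gives $V=0$. If $0<R<V$, it gives $R\ge V(1-\sqrt{1-R^{\gamma/2}})$, that is,
\[
V\le\big(1+\sqrt{1-R^{\gamma/2}}\big)R^{1-\gamma/2}.
\]
This bound is trivially true when $V\le R$. Since $R\le1/2$, we have $\e^{\gamma/4}\le R^{-\gamma/2}$, and (\ref{eq:main}) follows.\qed

\section{Limits of efficient computation}\label{sec:lower}
One would like to take $\gamma=0$ in (\ref{eq:main}), or at least to have cost polynomial in $1/\gamma$. Both are impossible, and the power of $K$ in Proposition \ref{prop:main} has the right order.

\begin{proposition}\label{prop:lower}
There are absolute constants $c_0,\gamma_0>0$ with the following property. Fix $\gamma\in(0,\gamma_0]$ and $A\ge1$, let $K$ be large enough, and put $\tau=\exp\{-\ln^3K\}$. Suppose that a deterministic algorithm returns a number $\widehat\epsilon$ with
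\begin{equation}\label{eq:goal}
\Risk_K(0)\le\widehat\epsilon\le A\,[\Risk_K(3\tau)]^{1-\gamma}+\tau
\end{equation}
for all data satisfying Assumption I with $L=1$ and $d\le\gamma^{-1/2}\ln K$, and for all legitimate oracles. Then in the worst case it makes at least $K^{c_0/\sqrt\gamma}$ calls. This remains true if the algorithm may choose any positive tolerance at each call, and may also call for exact values and subgradients of $F_\chi$.
\end{proposition}
For the proof, see Appendix \ref{app:lower}. For these $d$ and $\tau$, Proposition \ref{prop:main} achieves (\ref{eq:goal}) with $A=2$ at cost $K^{C/\sqrt\gamma+o(1)}$. Thus the complexity of the task is $K^{\Theta(1/\sqrt\gamma)}$.

A guarantee $\widehat\epsilon\le A\,\Risk_K(3\tau)+\tau$ for a valid risk bound would imply (\ref{eq:goal}) for every $\gamma$. So it cannot be achieved at cost polynomial in $d$, $L$, $K$ and $\ln(1/\tau)$, whatever the constant $A$. The lower bound concerns procedures which, as in A), report a valid risk bound. We make no claim about building a test without one.

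\appendix
\section{Proofs}
\subsection{Proof of Lemma \ref{lem:adv}}\label{app:adv}
Assume $V>0$. At step $t$, draw along with $i_t$ the variable $\xi_t$ from the definition of admissibility, and put $\zeta_t=(i_t,\xi_t)$ and $\omega_t=\omega(\xi_t)$. Under the $\chi$-th hypothesis these observations obey $H_\chi^{3\tau}$. They are the same functions of the driving factors under both hypotheses.

Given $z$, the $\xi_t$ are independent. For $z$ consisting of ordinary labels, the two conditional distributions of $\xi^K=(\xi_1,\dots,\xi_K)$ thus have affinity $\e^{-S(z)}:=\prod_t\rho_{i_t}$. All sums below are over such $z$. Let
\[
v(z)=\min\{ap(z),bq(z)\},\qquad g(S)=1-\sqrt{1-\e^{-2S}}.
\]
The minimax risk is at least the Bayes risk for the prior $(a,b)$ with the driving factors observed. By (\ref{eq:lecam}),
\[
\Risk_K(3\tau)\ge\sum_zv(z)\sum_{\xi^K}\min\{p(\xi^K|z),q(\xi^K|z)\}\ge\sum_zv(z)g(S(z)).
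\]
We have $v(z)\le\frac12\sqrt{p(z)q(z)}$. Summing over $i_K,\dots,i_1$ in turn and using (\ref{eq:adm}), we get
\[
\sum_zv(z)\e^{4S(z)/\gamma}\le\tfrac12\e^{1/2}\le1.
\]
By Jensen's inequality, the mean of $S$ under the distribution $v/V$ is at most $\frac\gamma4\ln(1/V)$. The function $g$ is convex and decreasing, so $\sum_zv(z)g(S(z))\ge Vg(\frac\gamma4\ln(1/V))$, as claimed.\qed

\subsection{Proof of Lemma \ref{lem:screen}}\label{app:screen}
Let $M$ be the smallest integer with $36\cdot4^{-M}\le\gamma$, and put
\[
\beta=2^{-M}\in[\sqrt\gamma/12,\sqrt\gamma/6],\qquad\pi_l=8^{-l}\ \ (1\le l\le M+1),\qquad\pi_0=1-\sum_{l=1}^{M+1}\pi_l .
\]
We first explain how to check and repair a single distribution.

\begin{lemma}\label{lem:net}
Let $y_1,\dots,y_k\in\bR^d$, and let $J$ take values $j=1,\dots,k$ with probabilities $p_j>0$. For $1\le l\le M$, let $J_l$ be a random variable with at most $k_l$ values and a known conditional distribution given $J$. Let $J'$ be an independent copy of $J$. Denote by $P_0$, $P_l$ and $P_{M+1}$ the distributions of
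\[
y_J,\qquad\bE[y_J|J_l],\qquad\tfrac12(y_J+y_{J'}),
\]
respectively. Given $\chi$, one can either find $h\in\cH$ with $\Lambda_{P_0}(h)\ge F_\chi^\tau(h)$, or certify that
\[
\widehat P:=\sum_{l=0}^{M+1}\pi_lP_l\in\cP_\chi^{3\tau}.
\]
The cost is at most $(d\ln(2/\tau))^C\,C^{k+k_1+\dots+k_M}$.
\end{lemma}
{\bf Proof.} Square roots of vectors are taken entrywise. Consider the subspaces of $\bR^k$
\[
V_l=\big\{\big(\sqrt{p_j}\,\bE[f(J_l)|J=j]\big)_{j\le k}:\ f\text{ arbitrary}\big\}\ \ (1\le l\le M),\qquad V_{M+1}=\bR\sqrt p,
\]
so that $1\le\dim V_l\le k_l$ for $l\le M$. For a positive probability vector $t$, let
\[
\Gamma^2(t)=\sum_{l=1}^{M+1}8^{-l}\dist^2(\sqrt t,V_l)\le1.
\]

\step{1} We estimate the gain from the repair. Fix $h$ and let
\[
t_j=p_j\exp\{h^Ty_j-\Lambda_{P_0}(h)\},\qquad\psi=\sqrt{t_J/p_J},
\]
so that $\bE\psi^2=1$. For $1\le l\le M$ put $\psi_l=\bE[\psi|J_l]$. By Jensen's inequality,
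\begin{align*}
\e^{\Lambda_{P_l}(h)-\Lambda_{P_0}(h)}&=\bE\exp\{2\bE[\ln\psi|J_l]\}\le\bE\psi_l^2=1-\bE(\psi-\psi_l)^2\\
&\le1-\bE(\psi-\bE[\psi_l|J])^2\le1-\dist^2(\sqrt t,V_l).
\end{align*}
For $l=M+1$ the left-hand side equals $(\bE\psi)^2=1-\dist^2(\sqrt t,V_{M+1})$. Hence
\begin{equation}\label{eq:gain}
\Lambda_{\widehat P}(h)\le\Lambda_{P_0}(h)-\Gamma^2(t).
\end{equation}

\step{2} We construct a finite set $\cN$ of probability vectors such that for every positive probability vector $t$,
\begin{equation}\label{eq:net}
\exists\,T\in\cN:\quad\KL(T\|t)\le\Gamma^2(t)+\tau .
\end{equation}
Given $t$, let $r$ be the smallest of the numbers $2^{-j}$, $0\le j\le\lceil\log_2(1/\tau)\rceil$, which is at least $\Gamma(t)$. Then $r\le\max\{2\Gamma(t),\tau\}$ and $\dist(\sqrt t,V_l)\le r_l:=8^{l/2}r$.

Put $f_{M+1}=\sqrt p$. The vectors $\sqrt t$ and $\sqrt p$ have unit length and nonnegative inner product, so $\|\sqrt t-f_{M+1}\|\le2r_{M+1}$. For $1\le l\le M$, project $\sqrt t$ onto $V_l$, and round its coordinates in a fixed orthonormal basis of $V_l$ down to multiples of $r_l/\sqrt{\dim V_l}$. The result $f_l$ satisfies $\|\sqrt t-f_l\|\le2r_l$. Finally, round the entries of $\sqrt t$ down to multiples of $\sigma=r/(8\sqrt k)$ to obtain $f_0\ge0$. Let $u_j=f_{0j}^2$ and $T=u/\sum_ju_j$.

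We have $0\le t_j-u_j\le2\sigma\sqrt{t_j}$ and $\|f_0\|\ge7/8$. Bounding $\KL$ by the $\chi^2$-divergence gives
\[
\KL(T\|t)\le\frac{\Var_{j\sim t}(u_j/t_j)}{\|f_0\|^4}\le\Big(\frac87\Big)^4\sum_j\frac{(u_j-t_j)^2}{t_j}\le8k\sigma^2=\frac{r^2}8\le\Gamma^2(t)+\tau .
\]

It remains to list the possible outcomes. Suppose that $f,f'\in\bR^m$ and $\|f-f'\|\le48\varepsilon\sqrt m$. Then $\lfloor f/\varepsilon\rfloor$ lies in the $\ell_1$-ball of radius $49m$ around $\lfloor f'/\varepsilon\rfloor$. This ball contains at most $2^m\binom{50m}{m}\le272^m$ integer points, and they are easy to enumerate.

Now $\|\sqrt t-f_{l+1}\|\le2r_{l+1}\le6r_l$ for $0\le l\le M$, and projections do not increase distances. So, given $r$ and $f_{l+1}$, we have an explicit list of at most $272^{k_l}$ candidates for $f_l$, where $k_0=k$. Let $\cN$ consist of the vectors $T$ arising from all $r$ and all chains of candidates with $0\ne f_0\ge0$. Then (\ref{eq:net}) holds, and $\cN$ can be listed within the stated cost.

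\step{3} For every $T\in\cN$, call the oracle with $x=\sum_jT_jy_j$ and $c=\KL(T\|p)$. For any $h$ and the associated $t$ from 1$^0$, we have the identity
\[
h^Tx-c=\Lambda_{P_0}(h)-\KL(T\|t).
\]
If some call returns an $h$, then $\Lambda_{P_0}(h)\ge h^Tx-c\ge F_\chi^\tau(h)$. If all answers are (b), then (\ref{eq:net}) shows that $\Lambda_{P_0}(h)\le F_\chi^{2\tau}(h)+\Gamma^2(t)+\tau$ for all $h\in\cH$. By (\ref{eq:gain}), $\widehat P\in\cP_\chi^{3\tau}$.\qed

\medskip
We now prove Lemma \ref{lem:screen}.

\step{1} \emph{Splitting along a grid.} Let $G=-G\subset\bR$ be a finite set. Given the label $i$ of an experiment, we draw a new label $J\in G\cup\{\pm\infty\}$ as follows.

If $|\lambda_i|>\max G$, then $J=+\infty$ under the first hypothesis and $J=-\infty$ under the second. Otherwise $\lambda_i$ lies in a cell $[g_-,g_+]$ of $G$, of length $D$. Put
\[
\theta_{ig_-}=\frac{\sinh(g_+-\lambda_i)}{\sinh D},\qquad\theta_{ig_+}=\frac{\sinh(\lambda_i-g_-)}{\sinh D},
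\]
and $\theta_{ig}=0$ for other $g\in G$. Then $\sum_g\theta_{ig}\e^{\pm g}=\e^{\pm\lambda_i}$. We take $J=g$ with probability $\theta_{ig}\e^{g-\lambda_i}$ under the first hypothesis and $\theta_{ig}\e^{\lambda_i-g}$ under the second. The affinity of these conditional distributions is
\begin{equation}\label{eq:theta}
\theta_i:=\sum_g\theta_{ig}=\frac{\cosh(\lambda_i-(g_-+g_+)/2)}{\cosh(D/2)}\ge\frac1{\cosh(D/2)}\ge\e^{-D^2/8},
\end{equation}
and $\theta_i=1$ when $\lambda_i\in G$.

For finite $g$, the pair $(i,g)$ has probabilities $m_i\theta_{ig}\e^{\pm g}$ under the two hypotheses. Hence the conditional distribution of $i$ given $J=g$ is the same under both. An infinite label occurs under one hypothesis only. So $y_g=\bE[x_i|J=g]$ is defined without reference to the true hypothesis. Omitting labels which never occur, we obtain a new experiment with points $y_g$, in which label $g$ has $\lambda_g=g$.

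\step{2} \emph{The procedure.} Let $n_0=\lceil\ln(K/\beta)\rceil$ and $n_1=\lceil\beta^{-2}\ln\ln(1/\nu)\rceil$. Define grids $G_0\supset\dots\supset G_M$ by
\[
G_l=\{0\}\cup\{\pm\e^{-2^l\beta j}:0\le j\le2^{M-l}n_0\}\cup\{\pm\e^{\beta^2j}:1\le j\le n_1\}.
\]
They all have smallest positive element $\e^{-n_0}$, and a common largest element $\bar\lambda\ge\ln(1/\nu)$.

Split the given experiment along $G_0$, obtaining a label $J_0$ and points $y_g^0$. For each $1\le l\le M$, split this new experiment along $G_l$, obtaining a label $J_l$ and points $y^l_g=\bE[y^0_{J_0}|J_l=g]$. For $\chi=1,2$, apply Lemma \ref{lem:net} under the $\chi$-th hypothesis with $J=J_0$. The cost is as claimed, because
\[
\sum_{l=0}^M(|G_l|+1)\le\frac{4n_0}\beta+(M+1)(2n_1+4)\le\frac{C\ln K}{\sqrt\gamma}+\frac{C\ln(2/\gamma)}\gamma\ln\ln(1/\nu).
\]
If an $h$ is found, it satisfies the corresponding inequality in (\ref{eq:viol}) by Jensen's inequality. Otherwise we declare the experiment admissible.

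To justify this declaration, draw $l$ independently with probabilities $\pi_l$. If $l\le M$, put $\xi=(l,J_0,J_l)$ and $\omega(\xi)=y^l_{J_l}$. If $l=M+1$, draw an independent copy $J_0'$ of $J_0$ under the true hypothesis, and put $\xi=(l,J_0,J_0')$ and $\omega(\xi)=\frac12(y^0_{J_0}+y^0_{J_0'})$. By Lemma \ref{lem:net}, under the $\chi$-th hypothesis the distribution of $\omega(\xi)$ belongs to $\cP_\chi^{3\tau}$.

\step{3} \emph{Verification of (\ref{eq:adm}).} Let $i$ range over the labels with $|\lambda_i|\le\bar\lambda$. These include all ordinary labels, and we may assume there is at least one. Let $\theta_{ig}$ and $\theta_i$ refer to the first splitting, and let $\theta_g^{(l)}$ be the affinity (\ref{eq:theta}) for splitting $g$ along $G_l$. The two distributions of $J_0$ have affinity $\bar\rho=\sum_im_i\theta_i$. Therefore
\begin{equation}\label{eq:rho}
\rho_i=\sum_g\theta_{ig}\Big[\pi_0+\sum_{l=1}^M\pi_l\theta_g^{(l)}+\pi_{M+1}\bar\rho\Big]\ge\bar\rho^{\,\pi_{M+1}}\e^{-c_i},\qquad\e^{-c_i}:=\sum_g\theta_{ig}\prod_{l=1}^M\big(\theta_g^{(l)}\big)^{\pi_l},
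\end{equation}
by the inequality of arithmetic and geometric means. Note that $\e^{-c_i}\le\theta_i$. We claim that
\begin{equation}\label{eq:ci}
c_i\le3\beta^2(\ln\cosh\lambda_i+1/K).
\end{equation}
There are three cases.
\begin{itemize}
\item If $|\lambda_i|<\e^{-n_0}$, both neighbours of $\lambda_i$ belong to all the grids. Thus $c_i\le\e^{-2n_0}/8\le\beta^2/K$.
\item If $|\lambda_i|>1$, both neighbours again belong to all the grids, and $D\le2\beta^2|\lambda_i|$. By convexity, $c_i\le\ln\cosh(\beta^2\lambda_i)\le\beta^2\ln\cosh\lambda_i$.
\item Otherwise, for each $0\le l\le M$, the points $g$ with $\theta_{ig}>0$ lie in a cell of $G_l$ of length at most $(\e^{2^l\beta}-1)|\lambda_i|\le2^{l+1}\beta|\lambda_i|$. By (\ref{eq:theta}),
\[
c_i\le\tfrac12\beta^2\lambda_i^2\Big(1+\sum_{l\ge1}8^{-l}4^l\Big)=\beta^2\lambda_i^2\le3\beta^2\ln\cosh\lambda_i .
\]
\end{itemize}
Put $s=4/\gamma\le1/(9\beta^2)$. Then $s\pi_{M+1}\le1/2$ and $3\beta^2(2s+1)\le1$. By (\ref{eq:rho}), the Cauchy--Schwarz inequality and (\ref{eq:ci}),
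\[
\sum_im_i\rho_i^{-s}\le\bar\rho^{-1/2}\sum_im_i\e^{sc_i}\le\Big(\sum_im_i\theta_i^{-1}\e^{2sc_i}\Big)^{1/2}\le\Big(\e^{1/K}\sum_im_i\cosh\lambda_i\Big)^{1/2}.
\]
Since $m_i\cosh\lambda_i=(p_i+q_i)/2$, we obtain (\ref{eq:adm}).\qed

\subsection{Proof of Lemma \ref{lem:step}}\label{app:step}
Write $W=W_\cA$. Let $0=\alpha_1<\dots<\alpha_N=1$ be the endpoints and the breakpoints of the concave piecewise linear function $\alpha\mapsto W(a\alpha,b(1-\alpha))$ on $[0,1]$. Then $N\le|\cA|+1$. Put $\bar\alpha_i=1-\alpha_i$ and $c_i=W(a\alpha_i,b\bar\alpha_i)\in[0,1]$.

\step{1} \emph{Valid inequalities.} We work with variables $y=(w_i,z_i)_{i\le N}\in\bR^m$, where $w_i\in\bR$, $z_i\in\bR^d$ and $m=N(d+1)$. For an affine function $\phi(\omega)=s+g^T\omega$, write $\phi[w,z]=sw+g^Tz$. A \emph{valid inequality} is a linear inequality in $y$ presented in the form
\begin{equation}\label{eq:valid}
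\sum_i(\alpha_i\phi_i+\bar\alpha_i\bar\phi_i)[w_i,z_i]\le\sigma+\bar\sigma,
\end{equation}
where the affine functions $\phi_i,\bar\phi_i$ satisfy
\[
\bE_P\max_i\phi_i\le\sigma\ \ \forall P\in\cP_1,\qquad\bE_Q\max_i\bar\phi_i\le\bar\sigma\ \ \forall Q\in\cP_2.
\]
Nonnegative combinations of valid inequalities are valid. So are the inequalities
\begin{equation}\label{eq:basic}
\pm\sum_i\alpha_iw_i\le\pm1,\qquad\pm\sum_i\bar\alpha_iw_i\le\pm1,\qquad w_i\le2,\qquad\pm e_j^Tz_i\le B:=2\e^L.
\end{equation}
The first three kinds come from constant functions. For the last, take $\phi_i=\bar\phi_i=\pm e_j^T\omega$ and all other functions zero, and use $\max\{x,0\}\le\e^x$ with Assumption I.

There is a point $y^\circ$ with $w\ge0$ which satisfies all valid inequalities. Namely, pick $P\in\cP_1$ and $Q\in\cP_2$, put $(w_N,z_N)=(1,\bE_P\,\omega)$ and $(w_1,z_1)=(1,\bE_Q\,\omega)$, and set the other variables to zero.

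\step{2} \emph{Cuts.} Let $\vartheta=\nu/(100N)$ and $r=\vartheta^3/(B\sqrt d)$. Given any $y$, we produce a linear inequality which fails at all points $y'$ of the ball $\|y'-y\|\le r$. It will be a valid inequality, an inequality $w_i\ge0$, or an \emph{objective cut}
\begin{equation}\label{eq:obj}
c^Tw\ge v(\cE):=\sum_iW(ap_i,bq_i)+\nu
\end{equation}
for some admissible experiment $\cE$.

If one of (\ref{eq:basic}) or of the inequalities $w_i\ge0$ fails on the whole ball, we take it. Otherwise $y$ is within distance $r$ of each of the corresponding half-spaces. Let
\[
I=\{i:w_i\ge\vartheta\},\qquad S=\sum_{i\in I}\alpha_iw_i,\qquad\bar S=\sum_{i\in I}\bar\alpha_iw_i.
\]
Both $S$ and $\bar S$ differ from $1$ by at most $r\sqrt N+N\vartheta\le\nu/50$. We screen the experiment $\cE$ given by
\[
p_i=\alpha_iw_i/S,\qquad q_i=\bar\alpha_iw_i/\bar S,\qquad x_i=z_i/w_i\qquad(i\in I).
\]
If it is declared admissible, we take (\ref{eq:obj}). This inequality fails on the ball, since $\sum_{i\in I}W(ap_i,bq_i)\le1$ and
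\[
c^Tw'\le r\sqrt N+N\vartheta+(1+\nu/50)\sum_{i\in I}W(ap_i,bq_i)<v(\cE).
\]

Otherwise we get an $h$ satisfying, say, the first inequality in (\ref{eq:viol}); the other case is symmetric. For $i\in I$ put
\[
t_i=h^Tx_i-\tau\|h\|,\qquad\phi_i(\omega)=\e^{t_i}(1+h^T\omega-t_i)\le\e^{h^T\omega}.
\]
Let $\sigma=\e^{-\tau}\sum_{i\in I}p_i\e^{t_i}\ge\e^{F_1(h)}$, and set all other functions and $\bar\sigma$ to zero. This defines a valid inequality.

To see that it fails on the ball, note that $\|x_i\|\le2B\sqrt d/\vartheta$ for $i\in I$. Hence on the ball
\[
w_i'\ge(1-\vartheta)w_i,\qquad\|z_i'/w_i'-x_i\|\le2r(1+\|x_i\|)/\vartheta\le5\vartheta\le\tau .
\]
Thus $\phi_i(z_i'/w_i')\ge\e^{t_i}$, and the left-hand side of (\ref{eq:valid}) at $y'$ is at least
\[
(1-\vartheta)(1-\nu/50)\sum_{i\in I}p_i\e^{t_i}>\sigma .
\]

\step{3} \emph{The certificate.} The box $Y=\{y:0\le w_i\le2,\ \|z_i\|_\infty\le B\}$ lies in the ball of radius $\varrho=B\sqrt m$ around the origin. We find a nonnegative combination of cuts which fails everywhere on $Y$.

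Run the central-cut Ellipsoid method \cite{GLS}, starting from the ball of radius $2\varrho$. At the $j$-th centre $y_j$ generate a cut as in 2$^0$. If it fails on all of $Y$, we are done. Otherwise normalize it as $g_j^Ty\le b_j$ with $\|g_j\|=1$, so that $g_j^Ty_j>b_j+r$. The next ellipsoid contains the half of the current one where $g_j^Ty\le g_j^Ty_j$, and its volume is smaller by a factor of at least $\e^{1/(2m+2)}$. After $Cm^2\ln(\varrho/r)$ steps the volume is less than that of a ball of radius $r/2$.

If some $y\in Y$ satisfied $g_j^Ty\le b_j+r/2$ for all $j$, the ball of radius $r/2$ around $y$ would lie in all the ellipsoids, which is impossible. By the minimax theorem, the explicit concave function
\[
\mu\mapsto\min_{y\in Y}\sum_j\mu_j(g_j^Ty-b_j)
\]
has maximum at least $r/2$ on the standard simplex. Cuts which hold on all of $Y$ can be discarded, so we may assume $|b_j|\le\varrho$. Maximizing this function within accuracy $r/4$ takes polynomially many operations and gives the required combination.

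Add to this combination the multiples of facet inequalities of $Y$ which cancel its linear part, using one facet per coordinate. The result reads ``$0\le$ a negative number''. The facets other than $w_i\ge0$ are among (\ref{eq:basic}). Collecting terms, we obtain a valid inequality whose left-hand side is identically $\kappa c^Tw+\sum_i\kappa_iw_i$, with $\kappa,\kappa_i\ge0$, and whose right-hand side is less than $\kappa v$. Here $\kappa$ is the total weight of the objective cuts, and $v$ is the largest of their values $v(\cE)$, or $0$ if there are none.

Since $y^\circ$ satisfies this inequality, $\kappa>0$. Dividing by $\kappa$, we get a valid inequality and an admissible experiment $\cE$ such that
\begin{equation}\label{eq:cert}
\alpha_i\phi_i(\omega)+\bar\alpha_i\bar\phi_i(\omega)\ge c_i\ \ \forall i,\omega,\qquad\sigma+\bar\sigma\le v(\cE).
\end{equation}

\step{4} \emph{The test.} Let $u=\max_i\phi_i$ and $\bar u=\max_i\bar\phi_i$. By (\ref{eq:cert}) and linear interpolation between the breakpoints,
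\[
\alpha u(\omega)+(1-\alpha)\bar u(\omega)\ge W(a\alpha,b(1-\alpha))\qquad\forall\alpha\in[0,1],\ \forall\omega.
\]
By the minimax theorem, $(u(\omega)/a,\bar u(\omega)/b)$ dominates a point of the convex hull of the error bounds in $\cA$. Take the lexicographically smallest such point. It lies on the lower left boundary of this polygon, so it is a mixture of two adjacent vertices, with weights which are Borel functions of $\omega$.

Having seen $\omega_1$, the new test picks one of the two corresponding tests with these weights and applies it to $\omega_2,\dots,\omega_{n+1}$. Given $\zeta_1$, these observations still obey the true hypothesis. So the probability of error is at most $\bE u(\omega_1)/a\le\sigma/a$ under $H_1$, and at most $\bar\sigma/b$ under $H_2$. By (\ref{eq:cert}), the bounds $(\epsilon_1,\epsilon_2)=(\sigma/a,\bar\sigma/b)$ are as required.\qed

\subsection{Proof of Proposition \ref{prop:iid}}\label{app:iid}
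(i) Let $\cQ_\chi^s$ be the set of distributions of $(\omega_1,\dots,\omega_K)$ allowed by $H_\chi^s$. It is described by the inequalities
\[
\bE\big[f(\omega_1,\dots,\omega_{t-1})\,\e^{h^T\omega_t}\big]\le\e^{F_\chi^s(h)}\,\bE f(\omega_1,\dots,\omega_{t-1})
\]
for all $t\le K$, $h\in\cH$ and bounded continuous $f\ge0$. Necessity is clear. For sufficiency, take $\zeta_t=\omega_t$. Almost surely, the conditional distributions satisfy the required bounds on a countable dense subset of $\cH$, and hence on $\cH$ by Fatou's lemma.

The sets $\cQ_\chi^s$ are therefore convex and weakly closed, and they are tight by Assumption I. So they are weakly compact, and they decrease to $\cQ_\chi^0$ as $s\to+0$.

The Bayes risk for any prior and any two distributions can be approached by tests with continuous acceptance probability. Apply Sion's minimax theorem to these tests and to the convex compact set
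\[
\{(aP,(1-a)Q):\ a\in[0,1],\ P\in\cQ_1^0,\ Q\in\cQ_2^0\}.
\]
For every $\varepsilon>0$ it gives a continuous test with risk at most $\Risk_K(0)+\varepsilon$. By compactness, the risk of this test on $\cQ_1^s,\cQ_2^s$ converges to its risk on $\cQ_1^0,\cQ_2^0$. Since $\Risk_K(s)\ge\Risk_K(0)$, this proves (i).

(ii) The affinity $\Aff(P,Q)$ is the infimum of $\frac12[\bE_P\,\e^{-\phi}+\bE_Q\,\e^\phi]$ over bounded continuous $\phi$. By Sion's theorem, for every $\epsilon>\rho$ one function $\phi$ makes this quantity at most $\epsilon$ on all of $\cP_1^s\times\cP_2^s$. After adding a suitable constant to $\phi$, each of the two expectations is at most $\epsilon$ on its family. By successive conditioning and Markov's inequality, the test based on the sign of $\sum_t\phi(\omega_t)$ has risk at most $\epsilon^K$.\qed

\subsection{Proof of Proposition \ref{prop:lower}}\label{app:lower}
We construct one base problem and many perturbations of it. Each perturbation is substantially easier than the base problem, and each call can detect at most one of them. The parameter $\kappa\in(0,1]$ will be chosen as a constant multiple of $\sqrt\gamma$. Asymptotic notation refers to $K\to\infty$ with $\gamma$ fixed.

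\step{1} \emph{The base problem.} Let
\[
n=\left\lfloor\frac{\ln(K/\ln K)}{2\ln(1+\kappa)}\right\rfloor,\qquad d=2n,\qquad\cH=\bR^d.
\]
Index the coordinates by $i=\pm1,\dots,\pm n$, and put
\[
\lambda_{\pm j}=\pm(1+\kappa)^{-j},\qquad m_i=\frac{\eta}{2n\lambda_i^2},\qquad p_i=m_i\e^{\lambda_i},\qquad q_i=m_i\e^{-\lambda_i}.
\]
Here $\eta$ is defined by $\sum_im_i\cosh\lambda_i=1$, which makes $p$ and $q$ probability vectors. We have $\sum_im_i\lambda_i^2=\eta$ and $\lambda_n^2/2\le\eta\le n\lambda_n^2$. Since $\ln K\le K\lambda_n^2\le4\ln K$,
\begin{equation}\label{eq:eta}
\tfrac12\ln K\le K\eta=O(\ln^2K).
\end{equation}
The affinity $\rho=\sum_im_i$ satisfies $\rho\ge1-0.6\eta\ge\e^{-\eta}$ for large $K$.

The base data are $F_1(h)=\ln\sum_ip_i\e^{h_i}$ and $F_2(h)=\ln\sum_iq_i\e^{h_i}$, with singleton parameter sets. The two families contain the distributions $p$ and $q$ on the basis vectors. Let $i_1,\dots,i_K$ be i.i.d.\ with the symmetric distribution $m/\rho$. The Bayes risk for equal priors and Jensen's inequality give
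\begin{equation}\label{eq:base}
\Risk_K(0)\ge\tfrac12\rho^K\,\bE\exp\Big\{-\Big|\sum_t\lambda_{i_t}\Big|\Big\}\ge\tfrac12\rho^K\exp\{-\sqrt{K\eta/\rho}\}.
\end{equation}

\step{2} \emph{The perturbations.} Let $X$ be the standard simplex in $\bR^d$, and let $\theta=\eta/50$. For $\sigma\in\{\pm1\}^n$ put
\begin{gather*}
h^\sigma_i=\sigma_{|i|}\lambda_i,\qquad Z_\sigma=\e^{F_1(h^\sigma)}\in[1/\e,\e],\qquad t^\sigma_i=p_i\e^{h_i^\sigma}/Z_\sigma,\\
B_\sigma=\{x\in X:\KL(x\|t^\sigma)\le\theta\}.
\end{gather*}
By the Varshamov--Gilbert bound, there is a set $\Sigma$ of at least $\e^{n/8}$ sign vectors, any two of which differ in at least $n/4$ places.

The entries of $\sqrt{t^\sigma}$ with indices $\pm j$ are equal when $\sigma_j=-1$. They differ by $2\sqrt{m_j/Z_\sigma}\sinh\lambda_j$ when $\sigma_j=1$. So each place where $\sigma$ and $\sigma'$ differ contributes at least $2m_j\lambda_j^2/\e=\eta/(\e n)$ to $\|\sqrt{t^\sigma}-\sqrt{t^{\sigma'}}\|^2$. For distinct $\sigma,\sigma'\in\Sigma$ this squared distance is at least $\eta/(4\e)>4\theta$.

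Since $\KL(x\|t)\ge\|\sqrt x-\sqrt t\|^2$, the closed sets $B_\sigma$, $\sigma\in\Sigma$, are disjoint. If one of them contains $p$, remove its $\sigma$ from $\Sigma$. The $\sigma$-th problem is obtained by replacing $F_1$ with the convex function
\[
F_{1,\sigma}(h)=\max_{x\in X}\Big[h^Tx-\KL(x\|p)-\max\{\theta-\KL(x\|t^\sigma),0\}\Big].
\]
Recall that $h^Tx-\KL(x\|p)=F_1(h)-\KL(x\|t(h))$, where $t_i(h)=p_i\e^{h_i-F_1(h)}$. It follows that
\begin{equation}\label{eq:pert}
h^Tp\le F_{1,\sigma}(h)\le F_1(h),\qquad F_{1,\sigma}(h^\sigma)\le F_1(h^\sigma)-\theta,
\end{equation}
and that $F_{1,\sigma}=F_1$ near every $h$ with $t(h)\notin B_\sigma$. The perturbed family contains the point mass at $p$. All the problems satisfy Assumption I with $L=1$.

\step{3} \emph{The perturbed problems are easier.} Let $P$ and $Q$ belong to the first and the second $3\tau$-enlarged family of the $\sigma$-th problem. Both log-moment-generating functions are at most $\max_ih_i+3\tau(1+\|h\|)$. Hence $P$ and $Q$ are supported within distance $3\tau$ of $X$. Let $x=x(\omega)$ be the projection of $\omega$ onto $X$.

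For $\|g\|_\infty\le3$, Hoeffding's lemma gives $F_1(sg)\le sg^Tp+9s^2/2$, and Jensen's inequality gives $s\bE_P\,g^T\omega\le\Lambda_P(sg)$. Taking $s=\pm\sqrt\tau$, and arguing in the same way for $Q$, we obtain
\begin{equation}\label{eq:means}
\bE_P\,g^Tx=g^Tp+o(K^{-2}),\qquad\bE_Q\,g^Tx=g^Tq+o(K^{-2}).
\end{equation}
By (\ref{eq:pert}) we also have $\bE_P\exp\{x^Th^\sigma\}\le Z_\sigma\e^{-\theta}+o(K^{-2})$. These estimates are uniform in $g,\sigma,P,Q$.

Write $\Var_x(h)=\frac12\sum_{i,j}x_ix_j(h_i-h_j)^2$. Since $\|h^\sigma\|_\infty\le1$, Taylor's formula gives, for large $K$,
\[
\frac\e2\,\bE_P\Var_x(h^\sigma)\ge\bE_P\Big[\sum_ix_i\e^{h_i^\sigma}-\e^{x^Th^\sigma}\Big]\ge Z_\sigma(1-\e^{-\theta})-o(K^{-2})\ge\frac\theta3 .
\]
For $i\ne j$ we have $|h_i^\sigma-h_j^\sigma|\le|\lambda_i|+|\lambda_j|\le(3/\kappa)|\lambda_i-\lambda_j|$. Therefore
\[
\bE_P\Var_x(\lambda)\ge\frac{2\kappa^2\theta}{27\e}.
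\]
Let $u=\sum_ix_i\e^{-\lambda_i}$ and $v=\sum_ix_i\e^{\lambda_i}\le\e$. Then
\[
uv=\sum_{i,j}x_ix_j\cosh(\lambda_i-\lambda_j)\ge1+\Var_x(\lambda),
\]
so that $1/v\le u-\Var_x(\lambda)/\e$. With $c_1=1/5000$, (\ref{eq:means}) now yields
\[
\bE_P[1/v]\le\rho-c_1\kappa^2\eta+o(K^{-2}),\qquad\bE_Q\,v=\rho+o(K^{-2}).
\]
Take the detector $\phi=\ln v+{\rm const}$, with the constant which balances these two bounds. For large $K$, both $\bE_P\,\e^{-\phi}$ and $\bE_Q\,\e^\phi$ are at most $\rho\exp\{-c_1\kappa^2\eta/3\}$. As in Appendix \ref{app:iid}, the value $R_\sigma$ of $\Risk_K(3\tau)$ in the $\sigma$-th problem satisfies
\[
R_\sigma\le\rho^K\exp\{-c_1\kappa^2K\eta/3\}.
\]

Choose $\gamma_0=c_1/12$ and $\kappa=\sqrt{12\gamma/c_1}$. Then $d\le2\kappa^{-1}\ln K\le\gamma^{-1/2}\ln K$. Using $\rho\ge\e^{-\eta}$ and $\gamma\le1/2$, we get $R_\sigma^{1-\gamma}\le\rho^K\e^{-\gamma K\eta}$. By (\ref{eq:eta}), for large $K$ and all $\sigma\in\Sigma$,
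\[
AR_\sigma^{1-\gamma}+\tau<\tfrac12\rho^K\exp\{-\sqrt{K\eta/\rho}\}.
\]
In view of (\ref{eq:base}), no number satisfies (\ref{eq:goal}) for both the base problem and a perturbed one.

\step{4} \emph{Counting calls.} Run the algorithm on the base problem. Answers concerning $F_2$ are correct for all the perturbed problems. The value and the gradient of $F_1$ at $h$ are correct for the $\sigma$-th problem unless $t(h)\in B_\sigma$. We answer an oracle call $(1,x,c)$ with tolerance $s$ as follows.
\begin{itemize}
\item Suppose that some $x'\in X$ satisfies $\|x'-x\|\le s$ and $\KL(x'\|p)\le c+s$. Fix one such $x'$ and answer (b). This is correct because $F_1(h)\ge h^Tx'-\KL(x'\|p)$. For the same reason it is correct for $F_{1,\sigma}$, unless $x'\in B_\sigma$.
\item Otherwise, by Fenchel duality,
\[
\sup_h\big[h^Tx-F_1(h)-s\|h\|\big]=\inf\{\KL(x'\|p):x'\in X,\ \|x'-x\|\le s\}>c+s,
\]
and we can answer (a). This answer is correct for all $F_{1,\sigma}$, since $F_{1,\sigma}\le F_1$.
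\end{itemize}
The sets $B_\sigma$ are disjoint, so each answer rules out at most one $\sigma\in\Sigma$. By 3$^0$, the algorithm must rule out all of them. Since $n\ge\ln K/(3\kappa)$ for large $K$, the number of calls is at least $\e^{n/8}-1\ge K^{c_0/\sqrt\gamma}$, with an absolute constant $c_0>0$.\qed

\end{document}
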